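\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hh}{\hat h}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
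\DeclareMathOperator{\dv}{div}

\title[The sharp bound in arbitrary genus]{Hilbert irreducibility for algebraic points: the sharp bound in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\phi\colon X\to X_0$ be a covering of curves over a number field, of degree $\ell$, with monodromy $A_\ell$ or $S_\ell$ and $b$ branch points. We show that if $\ell$ exceeds an absolute constant, then the fiber above all but finitely many points of degree $d<b/5$ has Galois group containing $A_{\ell-1}$. In particular, such a fiber is irreducible unless it contains a degree $d$ point of $X$. Nothing is assumed about the genus of $X$ or $X_0$. The bound is optimal: for all $\ell\ge5$ and $d\ge1$ the conclusion fails for a covering with $b=5d$.
\end{abstract}
\maketitle

\section{Introduction}

By Hilbert's irreducibility theorem, a covering of the projective line over a number field has irreducible fibers above most rational points. Kadets and Neftin \cite{KN} found that for coverings with many branch points much more is true. Apart from the obvious ones, the reducible fibers are finite in number, even when all algebraic points of low degree are considered together. Our goal is to find out exactly how low the degree has to be.

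Let $k$ be a finitely generated field of characteristic $0$. Let $\phi\colon X\to X_0$ be a covering of curves over $k$ of degree $\ell$, with monodromy $A_\ell$ or $S_\ell$ and with $b$ geometric branch points. We write $g$ for the genus of $X$ and $|X|_d$ for its set of degree $d$ points. For a closed point $P$ of $X_0$ outside the branch locus, put $G_P=\Gal(k(\phi^{-1}(P))/k(P))\le S_\ell$.

The main theorem of Kadets and Neftin \cite[Theorem 1.2]{KN} assumes $X_0=\mP^1$ and $\ell\ge\max\{2g,6\}$. It gives irreducibility above all but finitely many points outside $\phi(|X|_d)$ of degree
\[d<\min\{b/6-3,\ (\ell-2)/3\}.\]
For $\ell\ge\max\{3g,9\}$ and $b\ge26$ they also describe the groups $G_P$, in the range $d\le\min\{b/16,(\ell-4)/3\}$ \cite[Theorem 1.3]{KN}. With no assumption on the genus, their range for irreducibility is $d<b/(2\ell)$ \cite[Theorem 1.7]{KN}. For large $\ell$, our main theorem enlarges all three ranges to $d<b/5$, for points outside $\phi(|X|_d)$, and removes the conditions on the genus.

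\begin{thm}[Section \ref{sec:galois}]\label{thm:main}
There is an absolute constant $\ell_0$ with the following property. Suppose $\phi\colon X\to X_0$ is a covering of curves over $k$ of degree $\ell\ge\ell_0$, with monodromy $A_\ell$ or $S_\ell$ and $b$ branch points. Then for all but finitely many points $P$ of $X_0$ of degree $d<b/5$, the group $G_P$ is $A_\ell$ or $S_\ell$ if $P\notin\phi(|X|_d)$, and is $A_{\ell-1}$ or $S_{\ell-1}$ if $P\in\phi(|X|_d)$.
\end{thm}

The inequality cannot be relaxed even to $d\le b/5$.

\begin{thm}[Example \ref{ex:sharp}]\label{thm:sharp}
For all $\ell\ge5$ and $d\ge1$ there is a degree $\ell$ covering of $\mP^1$ over a number field, with monodromy $S_\ell$ and $5d$ branch points, such that $G_P=S_2\times S_{\ell-2}$ for infinitely many points $P$ of degree $d$.
\end{thm}

These coverings have genus $(d-1)(\ell-1)$, so the optimality refers to the class of coverings of unrestricted genus.

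The proof of Theorem \ref{thm:main} does not use the classification of finite simple groups. It does use a compactness argument, and we have not computed $\ell_0$. Some lower bound on $\ell$ is necessary, since the statement is false for $\ell=7$ (Example \ref{ex:seven}). For small $\ell$ we do not know the optimal constant. We prove the following explicit bounds, the second of which improves \cite[Theorem 1.2]{KN} throughout its range.

\begin{thm}[Section \ref{sec:sets}]\label{thm:all}
Suppose $\phi\colon X\to X_0$ has degree $\ell\ge5$, monodromy $A_\ell$ or $S_\ell$, and $b$ branch points. Above all but finitely many points of degree $d<b/10$, the fiber is irreducible or has two components, of degrees $1$ and $\ell-1$. If $X_0=\mP^1$ and $\ell\ge\max\{2g,6\}$, the same holds for $d<(b-11)/5$.
\end{thm}

\subsection{Sketch of the main argument}
The critical case is that of fibers with a quadratic factor. These come from points on the curve $X_2$ of unordered pairs in the fibers of $\phi$. Suppose for simplicity that the points are fibers of a degree $d$ function $f$ on $X_2$. We view its conjugates $f_{ij}$ as algebraic points of $\mP^1$ over $K=\mC(X_0)$.

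There are two kinds of branch points. At most about $4d$ of them have branch cycles with few fixed points, by the Castelnuovo--Severi inequality for $X_2\to X_0$. At most about $4d$ have many fixed points, by the same inequality for the curve of ordered pairs over $X$. To get from $8d$ to $5d$ we must show that the two kinds constrain each other.

If $b>5d$, then both kinds are numerous. The first kind forces every function on $X$ of small height to lie in $K$. The second forces the $f_{ij}$ to satisfy many algebraic relations of bounded degree. From these facts we construct a one-dimensional algebraic group $E$, an even function $\wp$ of degree $2$ on it, and points $P_i\in E(\Kb)$ with
\[f_{ij}=\wp(P_i-P_j).\]
At a branch point where the $P_i$ have distinct reductions, the branch cycle has at most four fixed points. So there are about $4d$ such branch points at most. At the others some $f_{ij}$ meets $\wp(0)$, and this happens about $d$ times. The places where $(E,\wp)$ degenerates introduce error terms. We bound these with the Hodge index theorem, and show that they are outweighed by clustering of the $f_{ij}$ at the same places. This yields the exact inequality $b\le5d$.

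\subsection{Related work}
For $d=1$ the problem is one of finding the resolvent curves of genus at most $1$. For large $\ell$ this was done by Guralnick--Shareshian \cite{GS} and Neftin--Zieve \cite{NZ}, and the consequences for Galois groups of fibers are due to Monderer--Neftin \cite{MN}. The coverings with five branch points behind Theorem \ref{thm:sharp} belong to the exceptional families of \cite{GS,NZ}.

For $d>1$ the closest work is \cite{KN}, from which we take the idea of working in the tower of curves of ordered tuples. The use of Faltings' theorem to produce linear systems from low-degree points goes back to Abramovich--Harris \cite{AH} and Frey \cite{Frey}. Lemma \ref{lem:ST}(1) is a geometric form of an inequality of Vojta \cite{Vojta} and Song--Tucker \cite{ST}. Recognizing an algebraic group inside an ultraproduct is familiar from Hrushovski's group configuration and the Elekes--Szab\'o problem (see \cite{BB}). We construct the group directly and do not use those results.

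\subsection{Structure of the paper}
Section \ref{sec:prelim} translates the problem into geometry and gives the examples. Section \ref{sec:sets} treats the action on sets and proves Theorem \ref{thm:all}. Section \ref{sec:group} constructs the group $E$, and Section \ref{sec:pairs} proves $b\le5d$ for the action on pairs. Section \ref{sec:galois} deals with the remaining subgroups and completes the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Curves are smooth, projective and geometrically connected. We fix an embedding $k\subset\mC$. The ramification divisor of a covering $\psi$ is $R_\psi$. The index $\ind(\gamma)$ of a permutation is the size of the set minus the number of orbits. We put $x^{\underline s}=x(x-1)\cdots(x-s+1)$. Most of the paper takes place in the following setting.

\begin{setup}\label{setup}
Let $\tilde X\to X_0$ be a Galois covering of complex curves with group $G=A_\ell$ or $S_\ell$, $\ell\ge5$, and with $b$ branch points. Let $X_m$ and $Y_m$ be the quotients of $\tilde X$ by the setwise and pointwise stabilizers of $\{1,\dots,m\}$. For $p\in X_0$, let $\gamma_p\in G$ be a branch cycle, $F_p$ its number of fixed points, and $\ind_m(\gamma_p)$ its index on $m$-sets.
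\end{setup}

Let $\pi_s\colon Y_{s+1}\to Y_s$ be the natural map, for $s\le\ell-3$. The curve $Y_s$ has $F_p^{\underline s}$ unramified points above $p$. At each of them the branch cycle of $\pi_s$ has the same nontrivial cycles as $\gamma_p$. Hence
\begin{equation}\label{eq:tower}
\deg R_{\pi_s}\ge\sum_pF_p^{\underline s}\,\ind(\gamma_p).
\end{equation}
A permutation $\gamma$ with $F$ fixed points fixes at most $\binom F2+\frac{\ell-F}2$ pairs, so
\begin{equation}\label{eq:ind2}
\ind_2(\gamma)\ge\tfrac14\bigl(\ell(\ell-2)-F(F-2)\bigr),\quad\text{with equality for involutions.}
\end{equation}

\subsection{Heights}
Let $K=\mC(X_0)$ and let $\Kb\supset\mC(\tilde X)$ be an algebraic closure. A point $u\in\mP^r(\Kb)$ is a map to $\mP^r$ from some covering $W$ of $X_0$. Its height is $h(u)=\deg u/\deg(W/X_0)$, where $\deg u=\deg u^*\cO(1)$. The height of $u\in\Kb$ is that of $(1:u)$. The height of a polynomial is that of its coefficient vector, and the height of a linear subspace is that of its Pl\"ucker vector.

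For each $p\in X_0$ fix a valuation $v_p$ of $\Kb$ extending $\operatorname{ord}_p$, and take $\gamma_p$ to generate its inertia group in $G$. For $u\ne u'$ in $\mP^1(\Kb)$ put $(u|u')_p=v_p(u_0u_1'-u_1u_0')$, using homogeneous coordinates of minimal valuation $0$. This number is positive exactly when $u$ and $u'$ have the same reduction. The expression $u_0u'_1-u_1u'_0$ is a section of $u^*\cO(1)\otimes u'^*\cO(1)$. So for a finite Galois-stable collection $\mathcal R$ of pairs of distinct points,
\begin{equation}\label{eq:product}
\sum_p\sum_{(u,u')\in\mathcal R}(u|u')_p=\sum_{(u,u')\in\mathcal R}\bigl(h(u)+h(u')\bigr).
\end{equation}
Each inner sum on the left is an integer, as is the sum over any collection stable under inertia.

Suppose $f$ generates $\mC(\tilde X/H)$ over $K$, and let $f_z$, $z\in G/H$, be its conjugates. Puiseux expansions show that $(f_z|f_{z'})_p\ge1/r$ if $z\neq z'$ lie in one $\gamma_p$-orbit of length $r$. Consequently, if the $f_z$ in $\nu$ different orbits all have the same reduction, then
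\begin{equation}\label{eq:local}
\sum_{z\ne z'}(f_z|f_{z'})_p\ge\ind_{G/H}(\gamma_p)+\nu(\nu-1).
\end{equation}

We use the following refinement of the Castelnuovo--Severi inequality.

\begin{lem}\label{lem:det}
Let $\psi\colon Z\to Y$ be a covering of complex curves of degree $n\ge2$, and let $u\in\mC(Z)^r$ be a nonzero vector. Let $\Lambda$ be the span of the conjugates of $u$ over $\mC(Y)$, let $\rho=\dim\Lambda$, and let $\deg\Lambda$ be the degree of its Pl\"ucker map on $Y$. If $\rho=n$, or if $\psi$ has doubly transitive monodromy, then
\[\deg\Lambda+\frac{\rho(\rho-1)}{2n(n-1)}\deg R_\psi\le\frac\rho n\deg u.\]
\end{lem}
\begin{proof}
Let $W\to Y$ be the Galois closure, with group $\Gamma$. Choose conjugates $u_z$, $z\in I$, forming a basis of $\Lambda$. Their wedge product is a vector of sections of $\bigotimes_{z\in I}u_z^*\cO(1)$. Its divisor of common zeros on $W$ therefore has degree $|\Gamma|(\frac\rho n\deg u-\deg\Lambda)$.

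Let $w\in W$ have ramification index $e_w$ over $y$, and let $t$ be a local parameter at $y$. The conjugates in an inertia orbit of length $e$ have the form $U(\zeta t^{1/e})$ with $\zeta^e=1$, where $U$ is a vector of power series and $U(0)\ne0$. The wedge product of $s$ of them is divisible by the Vandermonde determinant of the arguments, hence by $t^{\binom s2/e}$. So each pair in $I$ that lies in one orbit, of length $e$, contributes $e_w/e$ to the order of vanishing at $w$.

Now sum over the points $w$ above $y$. By hypothesis, every pair of sheets lies in the proportion $\binom\rho2/\binom n2$ of the translates of $I$ by $\Gamma$. The total is thus at least $|\Gamma|\frac{\rho(\rho-1)}{n(n-1)}\sum\frac{e-1}2$, where the sum runs over the orbits. Summing over $y$ gives the claim.
\end{proof}

\subsection{Families of divisors}
\begin{defn}
A covering $\psi\colon Z\to Y$ of complex curves \emph{carries a family of degree $d\ge1$} if there are an abelian variety $A$ and an effective divisor $\cD\subset A\times Z$ with the following properties. Every component of $\cD$ dominates both factors, and for general $a\in A$ the fiber $D_a\subset Z$ has degree $d$ and $\psi_*D_a$ is reduced. We write $\Theta_z\subset A$ for the fiber of $\cD$ over $z\in Z$.
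\end{defn}

A morphism $A\to\Pic^dZ$ is a translate of a homomorphism, so the class of $D_a+D_{a'}$ depends only on $a+a'$. Suppose a function $f\colon Z\to\mP^1$ of degree $d$ has a fiber with reduced pushforward, as happens if $f$ generates $\mC(Z)$ over $\mC(Y)$. Then $f$ gives a family of degree $d$: pull back its graph along a covering $A\to\mP^1$ by an elliptic curve.

In proving Theorems \ref{thm:main} and \ref{thm:all} we may replace $k$ by a finite extension, since this enlarges neither the degrees of points nor the groups $G_P$. We therefore assume that the Galois closure $\tilde X$ of $\phi$ is geometrically connected. Its group $G$ still contains $A_\ell$, so over $\mC$ we are in Setup \ref{setup}.

\begin{lem}\label{lem:faltings}
Let $H\le G$. If $G_P$ is $G$-conjugate to a subgroup of $H$ for infinitely many points $P$ of degree $d$, then $\psi\colon Z=\tilde X/H\to X_0$ carries a family of degree $d$ over $\mC$.
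\end{lem}
\begin{proof}
Each such $P$ lifts to a closed point $D$ of $Z$ with $\psi_*D=P$. If $h^0(D)\ge2$ for one of them, then $D$, being irreducible over $k$, is a fiber of a function, and we are done.

Otherwise the classes of the divisors $D$ are distinct. They lie in a finitely generated group \cite{LN}. By Faltings' theorem \cite{Faltings}, their Zariski closure in $\Pic^dZ$ is a finite union of translates of abelian subvarieties. Let $A$ be a component of positive dimension. By semicontinuity, a general class in $A$ contains a unique effective divisor, and its pushforward is reduced. Let $\cD$ be the closure of the union of these divisors. It has no component $A\times\{z\}$, because distinct closed points are disjoint.
\end{proof}

\begin{lem}\label{lem:ST}
Suppose $\psi\colon Z\to Y$ has degree $n\ge2$ and carries a family of degree $d$. Then:
\begin{enumerate}
\item $\deg R_\psi\le2nd$;
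\item $\mC(Z)$ is generated over $\mC(Y)$ by a function of degree at most $2d$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $s_a$ be the restriction to $\{a\}\times Z$ of the section defining $\cD$. Consider the pairs $(a,y)$ such that $s_a$ vanishes at two points above $y$. They lie over a proper closed subset of $A$, with finite fibers away from the locus where $s_a=0$. That locus has codimension at least $2$, so these pairs form a set of dimension less than $\dim A$.

Hence, for a general fiber $\{z_1,\dots,z_n\}$, the nonzero divisors $\Theta_{z_i}$ pairwise have no common component. Choose $a_i\in\Theta_{z_i}$ lying on no other $\Theta_{z_j}$, and choose $a$ general. The products $u_i=s_{a+a_i}\prod_{j\ne i}s_{a_j}$ are sections of one line bundle of degree $nd$, and $u_i(z_j)\ne0$ exactly when $i=j$. So they are linearly independent over $\mC(Y)$, and Lemma \ref{lem:det} applies with $\rho=n$.

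(2) Take general points with $a_1+a_2=a_3+a_4$, and a function with divisor $D_{a_1}+D_{a_2}-D_{a_3}-D_{a_4}$. It has exactly one zero in some unramified fiber of $\psi$, so it generates the extension.
\end{proof}

\subsection{Examples}
A cycle of length $r\ge3$ is a product of two reflections of the $r$-gon. These have $1,1$ fixed vertices if $r$ is odd, and $0,2$ if $r$ is even.

\begin{exam}[Proof of Theorem \ref{thm:sharp}]\label{ex:sharp}
Let $c=(1\,2\cdots\ell)$ and $\tau=(1\,2)$, so that $c\tau$ is an $(\ell-1)$-cycle. Factor $c=s_1s_2$ and $(c\tau)^{-1}=s_3s_4$ as above. Then $s_1s_2\tau s_3s_4=1$, and these five elements generate $S_\ell$. So they are the branch cycles of an $S_\ell$-covering $\tilde X\to\mP^1$ over a number field $k$. The $s_i$ have $1,1,1,3$ fixed points if $\ell$ is odd, and $0,2,2,2$ if $\ell$ is even. By \eqref{eq:ind2} the five indices on pairs add up to $2\binom\ell2-2$. Thus $X_2\cong\mP^1_k$ after enlarging $k$.

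Pull back along a degree $d$ map $\theta\colon\mP^1\to\mP^1$ that is unramified above the five branch points. The pullback $W$ of $\tilde X$ is geometrically connected, since a common subcover of $\tilde X$ and $\theta$ would be unramified. So $W\to\mP^1$ is an $S_\ell$-covering with $5d$ branch points. By Hilbert's theorem, $W\to X_2$ has irreducible fibers above infinitely many $t\in X_2(k)$. The preimage under $\theta$ of the image of such a $t$ is a point $P$ of degree $d$, and for the covering $W/S_{\ell-1}\to\mP^1$ we have $G_P=S_2\times S_{\ell-2}$.
\end{exam}

\begin{exam}[Small degree]\label{ex:seven}
For $\ell=7$ the element $c\cdot(1\,2)(3\,4)(5\,6)$ is a $4$-cycle, hence a product of three transpositions. Together with $c=s_1s_2$, this gives an $S_7$-covering of $\mP^1$ with $b=6$. The indices on pairs add up to $3\cdot9+3\cdot5=2\binom72$, so $X_2$ has genus $1$. Over a suitable number field it has infinitely many rational points, although $1<b/5$.
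\end{exam}

\section{Irreducibility and ramification in the action on sets}\label{sec:sets}

In this section we are in Setup \ref{setup}, with $2\le m\le\ell/2$, and $X_m\to X_0$ carries a family of degree $d$. Different orderings of an $m$-set have different initial $(m-1)$-tuples. So the pullback of the family to $Y_m$ is a family of degree $m!\,d$ for $Y_m\to Y_{m-1}$. Applying Lemma \ref{lem:ST}(1) to both coverings and using \eqref{eq:tower}, we obtain
\begin{align}
\sum_p\ind_m(\gamma_p)&\le2d\binom\ell m,\label{eq:A}\\
\sum_p\binom{F_p}{m-1}\ind(\gamma_p)&\le2m(\ell-m+1)d.\label{eq:B}
\end{align}

A fiber that violates the conclusion of Theorem \ref{thm:all} has a Galois-stable $m$-set for some such $m$. So that theorem follows from Lemma \ref{lem:faltings} and the next proposition.

\begin{prop}
We have $b\le10d$. If $X_0=\mP^1$, $X_1$ has genus $g$, and $\ell\ge\max\{2g,6\}$, then $b\le5d+11$.
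\end{prop}
\begin{proof}
Let $N$ be the number of branch points with $F_p>m$, and let $M=b-N$. If $F_p>m$, then $\binom{F_p}{m-1}\ge mF_p/2$. The corresponding term of \eqref{eq:B} is then at least $mF_p(\ell-F_p)/4\ge m(\ell-2)/2$. Hence
\[N\le4d\,\frac{\ell-m+1}{\ell-2}.\]
Under the hypotheses of the second claim this gives $N\le5d$. The other branch points have index at least $\ell/4$, and all indices add up to $2g-2+2\ell<3\ell$. So $M\le11$.

For the first claim, let $\gamma_p(i)=j\ne i$. Every $m$-set containing exactly one of $i,j$ is moved, so $\ind_m(\gamma_p)\ge\binom{\ell-2}{m-1}$. Then \eqref{eq:A} gives $b\le10d$ unless $5m(\ell-m)<\ell(\ell-1)$. We may therefore assume $\ell\ge9$ and $m<0.28\,\ell$.

Suppose $F_p\le m$, and draw a random $m$-set one element at a time. At most one $m$-set contains no moved point. If $i$ is the first moved point drawn, then $\gamma_p(i)$ is drawn later with probability at most $\frac{m-1}{\ell-1}$. So the proportion of fixed $m$-sets is at most $\frac{m-1}{\ell-1}+\frac1{36}$. This is less than $1/3$, and less than $1/6$ if $m=2$. By \eqref{eq:A}, for $m\ge3$ we get $M+N\le6d+4d$. For $m=2$ we get $M+N\le\frac{24}5d+\frac{32}7d<10d$.
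\end{proof}

For large $\ell$ we separate the branch points differently. Call a branch point \emph{light} if $F_p\ge\ell/\log\ell$, and \emph{heavy} otherwise. Below, $o(1)$ refers to $\ell\to\infty$ and is uniform in the covering and in $d$. For each fixed $s$,
\begin{equation}\label{eq:light}
F_p^{\underline s}\,\ind(\gamma_p)\ge(1-o(1))\,\ell^s\quad\text{if $p$ is light.}
\end{equation}
Indeed, this is clear when $\ell-F_p\le\sqrt\ell$, and otherwise $\ind(\gamma_p)\ge\sqrt\ell/2$.

\begin{lem}\label{lem:lightheavy}
For fixed $m$, there are at most $(4+o(1))d$ heavy points and at most $(2\cdot m!+o(1))\ell^{2-m}d$ light points.
\end{lem}
\begin{proof}
A heavy branch cycle fixes at most $\binom{F_p}m+O(\ell^{m-1})=o(\ell^m)$ of the $m$-sets. Its index on them is therefore at least $(\frac12-o(1))\binom\ell m$, and \eqref{eq:A} gives the first bound. The second follows from \eqref{eq:B} and \eqref{eq:light}.
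\end{proof}

\section{Functions of small height and algebraic groups}\label{sec:group}

For a monic cubic $Q=x^3+a_2x^2+a_4x+a_6$, let $E_Q$ be the smooth locus of the plane cubic $y^2=Q(x)$, with origin at infinity. Over an algebraically closed field of characteristic $0$, every connected one-dimensional algebraic group has this form. The even functions on $E_Q$ are the rational functions of $x$.

With $\sigma_i$ the elementary symmetric functions of $x_1,x_2,x_3$, put
\[\Phi_Q=(\sigma_2-a_4)^2-4(\sigma_1+a_2)(\sigma_3+a_6).\]
This is the third summation polynomial of \cite{Semaev}, and it is the discriminant of the quadratic $Q(x)-\prod(x-x_i)$. So if no $x_i$ is a root of $Q$, it vanishes exactly when the $x_i$ are the abscissae of three points with sum zero. The irreducible surface swept out by $(x(P),x(P'),x(P+P'))$ has degree $2$ in each variable, so $\Phi_Q$ is its equation. The coefficient of $x_3^2$ in $\Phi_Q$ is $(x_1-x_2)^2$. The coefficients of the monomials $x_1x_2x_3$, $x_1x_2$, $x_1$ are $-4a_2$, $-2a_4$, $-4a_6$.

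For $u\in\mC(X_2)$ and a pair $z=\{i,j\}$, we write $u_z=u_{ij}\in\Kb$ for the corresponding conjugate of $u$. The main result of this section is the following.

\begin{prop}\label{prop:structure}
There is a constant $\ell_1$ with the following property. Suppose we are in Setup \ref{setup} with $\ell\ge\ell_1$, and $X_2\to X_0$ carries a family of degree $d<b/5$.
\begin{enumerate}
\item There are $20$ disjoint pairs $z$ and distinct elements $w_z\in\Kb$ such that, for each $u\in\mC(X_2)$ of degree at most $2d$, some $R\in\Kb(t)$ of degree at most $3$ satisfies $u_z=R(w_z)$ for these $z$.
\item If $f\in\mC(X_2)\setminus K$ has degree $d$, then there are a monic cubic $Q\in K[x]$, an element $\mu\in\PGL_2(K)$, and points $P_1,\dots,P_\ell\in E_Q(\Kb)$ with $f_{ij}=\mu(x(P_i-P_j))$ for all $i\ne j$.
\end{enumerate}
\end{prop}

\subsection*{Setup for the proof}
Suppose there is a sequence of counterexamples with $\ell\to\infty$. Fix a nonprincipal ultrafilter; limits and the words ``almost all'' refer to it. Let $\mK$ be the ultraproduct of the fields $\Kb$. It is algebraically closed. For a point, polynomial or subspace $u$ over $\mK$, put
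\[\hh(u)=\lim\binom\ell2\frac{h(u)}d\in[0,\infty].\]
Thus a sequence of functions of degree $d$ on $X_2$ has $\hh=1$.

For a finite set $S$ of positive integers, let $L_S\subset\mK$ consist of the elements with $\hh<\infty$ that are represented by functions on $\tilde X$ invariant under the pointwise stabilizer of $S$. This is a field. We abbreviate $L_{S\cup\{i,j\}}$ to $L_{Sij}$, and so on.

The groups $G$ preserve heights. So a bijection $S\to S'$ induces an isomorphism $L_S\to L_{S'}$ that preserves $\hh$ and is compatible with restriction to subsets. We refer to these isomorphisms as \emph{symmetry}. For $u\in L_{12}$, let $u_{ij}$ be its image under $1\mapsto i$, $2\mapsto j$. For large $\ell$ the pointwise stabilizers of $S$ and $T$ generate that of $S\cap T$, so $L_S\cap L_T=L_{S\cap T}$. By Lemma \ref{lem:ST}(2), $L_{12}\ne L_\emptyset$.

The first lemma is a standard argument about indiscernible sequences.

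\begin{lem}\label{lem:disjoint}
The fields $L_S$ and $L_T$ are linearly disjoint over $L_{S\cap T}$. If $S\subset T$, then $L_S$ is algebraically closed in $L_T$.
\end{lem}
\begin{proof}
Suppose the coordinates of $u\in L_S^r$ satisfy a nontrivial linear relation over $L_T$. Choose copies $S=S_1,S_2,\dots$ of $S$, by bijections fixing $S\cap T$, that meet each other and $T$ exactly in $S\cap T$. The corresponding copies $u^{(1)},u^{(2)},\dots$ of $u$ satisfy the same relation. So they span a proper subspace of $\mK^r$, say of dimension $\rho$. By symmetry any $\rho$ of them form a basis. The subspace is thus defined over both $L_{S_1\cup\dots\cup S_\rho}$ and $L_{S_{\rho+1}\cup\dots\cup S_{2\rho}}$, hence over $L_{S\cap T}$. This gives a relation over $L_{S\cap T}$.

For the second claim, take a copy $T'$ of $T$ with $T\cap T'=S$. Then $L_T\otimes_{L_S}L_T\cong L_T\otimes_{L_S}L_{T'}$ is a domain. This is impossible if $L_T$ contains a proper finite extension of $L_S$.
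\end{proof}

\begin{lem}\label{lem:height}
We have $L_i=L_\emptyset$ for all $i$. Let $i\notin S$, let $u\in L_{Si}^r$ be nonzero, and let $V\subset L_S^r$ be the space of linear relations among its coordinates. Then, with $\rho=r-\dim V$,
\[\hh(V)+\tfrac14\rho(\rho-1)\le\rho\,\hh(u).\]
In particular, for any $T$, every element of $L_T\setminus L_\emptyset$ has $\hh\ge1/4$.
\end{lem}
\begin{proof}
Let $s=|S|$. Apply Lemma \ref{lem:det} to $\pi_s$, multiply by $\binom\ell2/(d\,\ell^{\underline s})$, and pass to the limit. With $\rho'=\dim\Lambda$, this gives
\[\hh(\Lambda)+\frac{\rho'(\rho'-1)}4\,\lim\frac{\deg R_{\pi_s}}{d\,\ell^s}\le\rho'\,\hh(u),\]
where the second term is omitted if $\rho'=1$. In particular $\hh(\Lambda)<\infty$, so $\Lambda$ is defined over $L_S$. Hence $V$ is its annihilator, $\rho'=\rho$, and $\hh(V)=\hh(\Lambda)$.

Since $b>5d$, Lemma \ref{lem:lightheavy} shows that there are at least $(1-o(1))d$ light points and at least $(1-o(1))d$ heavy points. By \eqref{eq:tower} and \eqref{eq:light}, the light points make the limit at least $1$. For $s=0$ the heavy points, each of index at least $\ell/3$, make it infinite. So in that case $\rho=1$ for every $u$, which means $L_i=L_\emptyset$.

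For the last claim, take $T$ minimal with $w\in L_T$ and apply the inequality to $u=(1,w)$.
\end{proof}

\begin{lem}\label{lem:degree}
Let $u\in L_{12}\setminus L_\emptyset$, $S\supset\{1,2\}$ and $i\notin S$. Then $u_{1i}$ is transcendental over $L_S$, and $[L_{Si}:L_S(u_{1i})]<4\hh(u)$.
\end{lem}
\begin{proof}
We have $u_{1i}\notin L_S$, because $L_{1i}\cap L_S=L_1=L_\emptyset$. So it is transcendental by Lemma \ref{lem:disjoint}. Let $c_1,\dots,c_q\in L_{Si}$ be linearly independent over $L_S(u_{1i})$. Apply Lemma \ref{lem:height} to the vector with coordinates $c_ru_{1i}^j$, $0\le j\le a$. We get $(q(a+1)-1)/4\le a\hh(u)+O(1)$, and letting $a\to\infty$ gives $q\le4\hh(u)$. So the degree is finite; call it $q$.

To make the inequality strict, let $\Gamma$ be the irreducible relation between $u_{1i}$ and $u_{2i}$ over $L_S$. By symmetry it has bidegree $(e,e)$ for some $e$. By Lemma \ref{lem:disjoint}, $u_{1i}$ and $u_{2i}$ are algebraically independent over $L_i=L_\emptyset$. So some ratio of coefficients of $\Gamma$ lies outside $L_\emptyset$, and $\hh(\Gamma)\ge1/4$.

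Let $c_1,\dots,c_t$ be a basis of $L_{Si}$ over $L_S(u_{1i},u_{2i})$, so that $q=te$. Consider the vector with coordinates $c_ru_{1i}^ju_{2i}^{j'}$, $0\le j,j'\le a$. Its height is at most $2a\hh(u)+O(1)$. Its relation space $V$ consists of $t$ copies of the space of multiples of $\Gamma$ of bidegree at most $(a,a)$. Thus $\rho=t(a+1)^2-t(a+1-e)^2=2qa+O(1)$. At every place, the products of a primitive polynomial with distinct monomials have linearly independent reductions. Therefore $\hh(V)=t(a+1-e)^2\hh(\Gamma)$. Comparing the coefficients of $a^2$ in Lemma \ref{lem:height} gives $t\hh(\Gamma)+q^2\le4q\hh(u)$, as required.
\end{proof}

By Lemmas \ref{lem:disjoint} and \ref{lem:degree}, $L_{Si}/L_S$ has transcendence degree $1$ whenever $S\ne\emptyset$ and $i\notin S$. So $L_S/L_\emptyset$ has transcendence degree $|S|-1$ for nonempty $S$.

\begin{lem}\label{lem:group}
There are a finite set $U$, a connected one-dimensional algebraic group $E$ over the algebraic closure $\Bb\subset\mK$ of $B=L_U$, and independent generic points $P_i\in E(\mK)$, $i\notin U$, with the following property. For each $u\in L_{12}\setminus L_\emptyset$ there is $\varphi_u\in\Bb(E)$ with $0<\deg\varphi_u<4\hh(u)$ and $u_{ij}=\varphi_u(P_i-P_j)$ for all distinct $i,j\notin U$.
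\end{lem}
\begin{proof}
Fix one $u$, and choose $S$ for which the degree in Lemma \ref{lem:degree} is maximal. By linear disjointness this degree is unchanged when $L_S$ is extended to $L_{S'}$. Maximality then gives
\begin{equation}\label{eq:stable}
L_{S'i}=L_{S'}L_{Si}\qquad\text{for all }S'\supset S,\ i\notin S'.
\end{equation}
Let $T$ be a set of the same size $s$, disjoint from $S$. By symmetry it has the same property. Put $U=S\cup T$. Over $L_\emptyset$, the field $B$ has transcendence degree $2s-1$, while $L_SL_T$ has transcendence degree $2s-2$. So there is a nonzero derivation $\partial$ of $B$ that kills $L_S$ and $L_T$.

Let $i\notin U$, and let $C$ be the curve over $B$ with function field $L_{Ui}$. By \eqref{eq:stable} and Lemma \ref{lem:disjoint}, $C$ is the base change of the curve over $L_S$ with function field $L_{Si}$. So $\partial$ extends to a derivation $\partial_S$ of the sheaf $\cO_C$ that kills $L_{Si}$. In the same way it extends to a derivation $\partial_T$ that kills $L_{Ti}$. The difference $\xi=\partial_S-\partial_T$ is a regular vector field on $C/B$.

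We claim that $\xi\ne0$. Otherwise $\partial_S$ kills $L_{Si}L_{Ti}$. By Lemma \ref{lem:disjoint}, this field has transcendence degree $2s$ over $L_i=L_\emptyset$. Then $L_{Ui}$ is algebraic over it, so $\partial_S=0$, a contradiction.

Hence over $\Bb$ either $C$ has genus $1$, or $C=\mP^1$ and $\xi$ is a multiple of $t\,\partial/\partial t$ or $\partial/\partial t$ in a suitable coordinate. In each case the complement of the zeros of $\xi$ is an algebraic group $E$ on which $\xi$ is invariant. The symmetries $L_{Ui}\to L_{Uj}$ define generic points $P_j$, and these are independent by Lemma \ref{lem:disjoint}.

By \eqref{eq:stable}, $L_{Uij}=B(C\times C)$ and $L_{Sij}=L_{Si}L_{Sj}$. So the derivation of $L_{Uij}$ that equals $\partial_S$ on both factors kills $L_{Sij}$, and in particular $L_{ij}$. The same holds for $\partial_T$. Thus the vector field $(\xi,\xi)$ kills $L_{ij}$, which means that every $u_{ij}$ is a function $\varphi_u$ of $P_i-P_j$. By symmetry $\varphi_u$ does not depend on $i,j$. Its degree is $[L_{Uij}:L_{Ui}(u_{ij})]$, and Lemma \ref{lem:degree} applies.
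\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
We show that both claims hold for almost all members of the sequence, which is a contradiction. A sequence of functions on $X_2$ of degree at most $2d$ defines $u\in L_{12}$ with $u_{12}=u_{21}$. If $u\notin L_\emptyset$, then $\varphi_u$ is even. It is therefore a rational function of the abscissa $x$, of degree less than $2\hh(u)$.

(1) Fix $20$ disjoint pairs $z=\{i,j\}$ outside $U$, and put $w_z=x(P_i-P_j)$. These elements are distinct. Every $u$ as above satisfies $u_z=R(w_z)$ with $\deg R\le3$, where $R$ is constant if $u\in L_\emptyset$. By \L o\'s's theorem, representatives of the $w_z$ have the required property for almost all members.

(2) Suppose the claim fails for almost all members. The offending functions define $f\in L_{12}\setminus L_\emptyset$ with $\hh(f)=1$, so $\wp=\varphi_f$ is even of degree $2$. For distinct $i,j,r\notin U$, the triple $(f_{ij},f_{jr},f_{ir})$ is a generic point over $\Bb$ of the surface $\Sigma\subset(\mP^1)^3$ swept out by $(\wp(P),\wp(P'),\wp(P+P'))$. By Lemma \ref{lem:disjoint}, $L_{ijr}$ and $\Bb$ are linearly disjoint over $L_\emptyset$. So $\Sigma$ is defined over $L_\emptyset$.

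The point $\wp(0)$ is the only $e$ such that $(t,t,e)\in\Sigma$ for all $t$. Hence it too is defined over $L_\emptyset$. Choose $\mu\in\PGL_2(L_\emptyset)$ with $\mu(\infty)=\wp(0)$. Then $\mu^{-1}\circ\wp$ is the abscissa for some model $E_Q$ of $E$. In this coordinate $\Sigma$ has equation $\Phi_Q$, and reading off the coefficients shows that $Q\in L_\emptyset[x]$.

By \L o\'s's theorem, for almost all members we obtain $\mu$ and $Q$ over $K$, and points $P_j\in E_Q(\Kb)$ satisfying the desired identities for $j$ in a set $J$ of four indices. It remains to add the other indices one at a time. Put $x_{ij}=\mu^{-1}(f_{ij})$. The action of $G$ on pairs is primitive, so $x_{ij}$ has degree $\binom\ell2$ over $K$. In particular it is neither $\infty$ nor a root of $Q$. By Galois conjugation, $\Phi_Q(x_{ij},x_{jr},x_{ir})=0$ for all triples.

Let $i\notin J$. For $j\in J$, the set $W_j=\{P:x(P-P_j)=x_{ij}\}$ has two elements, with sum $2P_j$. These sets are distinct, because the differences $P_j-P_r$ are not $2$-torsion. Any two of them meet, by the vanishing of $\Phi_Q$. Four or more distinct two-element sets that meet pairwise have a common element. We take it as $P_i$ and add $i$ to $J$. This proves (2) for almost all members, contrary to assumption.
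\end{proof}

\section{The action on pairs}\label{sec:pairs}

In this section we prove the main geometric result.

\begin{thm}\label{thm:pairs}
Suppose we are in Setup \ref{setup} and $\ell$ is sufficiently large. If $\psi\colon X_2\to X_0$ carries a family of degree $d$, then $b\le5d$.
\end{thm}

\subsection{From families to functions}
The next proof uses the classical description of divisor classes on an abelian variety by rational cocycles; compare \cite[Chapter VII]{Serre}.

\begin{lem}\label{lem:function}
If the inequality of Theorem \ref{thm:pairs} fails for some $\ell\ge\ell_1$, then there is an instance of Setup \ref{setup}, with the same $\ell$, in which some $f\in\mC(X_2)\setminus K$ has degree less than $b/5$.
\end{lem}
\begin{proof}
Let $\cD\subset A\times X_2$ be a family of degree $d<b/5$. Take a general point as the origin of $A$, and fix $z_0\in X_2(\mC)$ outside $D_0$. For a divisor $\Theta$ on $A$, write $\delta\Theta=\Theta(a)+\Theta(a')-\Theta(a+a')$ for the indicated combination of pullbacks to $A^2$. The map $\delta$ is injective on divisors.

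By the theorem of the cube, there is a function $\zeta$ on $A^2\times X_2$, equal to $1$ on $A^2\times\{z_0\}$, with divisor
\[\cD(a,z)+\cD(a',z)-\cD(a+a',z)-\cD(0,z)-\delta\Theta_{z_0}.\]
Comparing divisors and values at $z_0$ shows that
\begin{equation}\label{eq:cocycle}
\zeta(a,a')\,\zeta(a+a',a'')=\zeta(a,a'+a'')\,\zeta(a',a'').
\end{equation}
View a pair $z$ as a $\Kb$-point of $X_2$. Restriction gives $\zeta_z\in\Kb(A^2)$, with divisor $\delta(\Theta_z-\Theta_{z_0})$.

For general $(a,a')\in A^2(\mC)$, the function $\zeta(a,a',\cdot)$ has degree at most $2d$. By Proposition \ref{prop:structure}(1), the $20$ linear equations $\zeta_z(a,a')R_2(w_z)=R_1(w_z)$ have a nonzero solution in polynomials $R_1,R_2$ of degree at most $3$. The complex points are Zariski dense in $A^2_{\Kb}$, so there is also a nonzero solution over $\Kb(A^2)$. Necessarily $R_2\ne0$, and $R=R_1/R_2$ satisfies $R(w_z)=\zeta_z$ for at least $17$ of the pairs. After clearing denominators, identity \eqref{eq:cocycle} for $R$ has degree at most $12$ in $t$. So it holds identically.

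View $R$ as a function on $A^2\times\mP^1$ over $\Kb$. The components of $\dv R$ that are invariant under translation in $a'$ form the pullback of a divisor $\cE$ on $A\times\mP^1$. In \eqref{eq:cocycle} for $R$, take divisors and keep only the components invariant under translation in $a''$. This gives
\[\dv R+\cE(a+a',t)=\cE(a,t)+\cE(a',t).\]
Restricting to $t=w_z$, we get $\delta(\Theta_z-\Theta_{z_0})=\delta\cE_{w_z}$, and so $\Theta_z-\Theta_{z_0}=\cE_{w_z}$. The fibers of $\cE$ over $\mP^1$ are linearly equivalent. Therefore $\Theta_z\sim\Theta_{z'}$ for two disjoint pairs. By Galois conjugation this holds for all disjoint pairs, and hence for all pairs.

Thus the map $X_2\to\Pic A$, $z\mapsto[\Theta_z]$, factors through $X_0$. By the seesaw principle there is a homomorphism $\lambda\colon A\to\Pic^0X_0$ with $D_a-D_0\sim\psi^*\lambda(a)$. Choose a torsion point $a$ such that $\psi_*(D_a+D_0)$ is reduced and avoids the branch points. Pull everything back to the connected cyclic \'etale covering of $X_0$ that trivializes $\lambda(a)$, say of degree $r$. The monodromy still contains $A_\ell$, and there are now $rb$ branch points. The pullback of $D_a-D_0$ is the divisor of a function of degree $rd$, which does not come from the base.
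\end{proof}

\subsection{Local estimates}
Suppose that Theorem \ref{thm:pairs} fails for some large $\ell$. By Lemma \ref{lem:function}, we may assume that $f\in\mC(X_2)\setminus K$ has degree $d<b/5$. By primitivity $f$ generates $\mC(X_2)$ over $K$, so it gives a family of degree $d$. Proposition \ref{prop:structure}(2) then yields $f_{ij}=\wp(P_i-P_j)$, where $\wp=\mu\circ x$ on $E=E_Q$.

Let $e_0=\wp(0)\in\mP^1(K)$, and let $e_1,e_2,e_3$ be the images under $\mu$ of the roots of $Q$, with multiplicity. Call $p\in X_0$ \emph{bad} if two distinct points among the $e_i$ have the same reduction at $p$, and \emph{good} otherwise. Put
\[\eta_p=\sum_{i=1}^3(e_0|e_i)_p,\qquad\eta=\sum_p\eta_p=3h(e_0)+h(e_1)+h(e_2)+h(e_3).\]
We have $\eta_p=0$ at good points. By \eqref{eq:product}, there are at most $6\eta$ bad points.

For each $p$ we may choose a coordinate on $\mP^1$ over the local ring $\cO_p$ in which $e_0=\infty$. This does not change $(\,\cdot\,|\,\cdot\,)_p$. In this coordinate $\wp$ is the abscissa of a model $y^2=Q_p(x)$, where $Q_p$ is monic with roots $e_1,e_2,e_3$. The least valuation of a coefficient of $Q_p$ is $-\eta_p$.

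With $z,z'$ running over pairs, define
\[\alpha_p=\sum_{z\ne z'}(f_z|f_{z'})_p,\qquad\alpha'_p=\sum_{|z\cap z'|=1}(f_z|f_{z'})_p,\qquad\beta_p=\sum_z(f_z|e_0)_p.\]
These are nonnegative integers. Since $h(f_z)=d/\binom\ell2$, formula \eqref{eq:product} gives
\begin{equation}\label{eq:totals}
\sum_p\alpha_p=(\ell-2)(\ell+1)d,\quad\ \sum_p\alpha'_p=4(\ell-2)d,\quad\ \sum_p\beta_p=d+\binom\ell2h(e_0).
\end{equation}
Put $\eps=0$ if $\ell$ is even and $\eps=1/(\ell-4)$ if $\ell$ is odd, and set
\[m_0=(\ell-2)(1+\eps),\qquad m_1=\tfrac14(\ell-2)(\ell+3\eps).\]
These weights make the next lemma an equality in Example \ref{ex:sharp}.

\begin{lem}\label{lem:good}
For large $\ell$, every good branch point satisfies $\alpha_p+\eps\alpha'_p+(m_1-m_0)\beta_p\ge m_1$.
\end{lem}
\begin{proof}
Write $\gamma=\gamma_p$ and $F=F_p$. By \eqref{eq:local}, $\alpha_p\ge\ind_2(\gamma)$. If $\gamma$ is an involution, then $\alpha'_p\ge F(\ell-F)/2$. This comes from the terms $(z,\gamma z)$ in which $z$ contains exactly one fixed point.

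Suppose first that $\beta_p\ge1$. We need $\alpha_p+\eps\alpha'_p\ge m_0$. For a transposition, $\alpha_p$ and $\alpha'_p$ are both at least $\ell-2$. Otherwise $F\le\ell-3$, and \eqref{eq:ind2} gives $\alpha_p\ge(6\ell-15)/4\ge m_0$.

Now suppose that $\beta_p=0$. Let $F'$ be the number of fixed points of $\gamma^2$. Counting the pairs in orbits of length at least $3$ and of length $2$, we find
\begin{equation}\label{eq:square}
\ind_2(\gamma)\ge\tfrac13(\ell^2-F'^2)+\tfrac14(F'^2-F^2)-O(\ell).
\end{equation}
The cubic $Q_p$ is integral at $p$. So the points with nonsingular reduction form a subgroup $E^0\subset E(\Kb)$, on which reduction is a homomorphism.

\emph{Case 1: some $P_i-P_{i'}$ is not in $E^0$.} Then for every other index $j$, one of $f_{ij},f_{i'j}$ reduces to the abscissa of the singular point. Take one $j$ from each cycle of $\gamma$ that avoids $i$ and $i'$. This gives at least $(F+F')/2-2$ orbits of pairs with the same reduction. By \eqref{eq:local} and \eqref{eq:square},
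\[\alpha_p\ge\ind_2(\gamma)+\tfrac14(F+F')^2-O(\ell)\ge\tfrac13\ell^2-O(\ell)\ge m_1.\]

\emph{Case 2: all differences lie in $E^0$.} After a translation, all $P_i$ lie in $E^0$. Their reductions $\bar P_i$ are distinct, because $\beta_p=0$. Suppose a power $\gamma'$ of $\gamma$ moves $i$ and fixes $j$. Then $f_{ij}$ and $f_{\gamma'(i)j}$ have the same reduction, so $\bar P_{\gamma'(i)}-\bar P_j=\pm(\bar P_i-\bar P_j)$. The sign must be negative, so $2\bar P_j=\bar P_i+\bar P_{\gamma'(i)}$. Thus the $\bar P_j$ with $j$ fixed by $\gamma'$ lie in one coset of the $2$-torsion, and there are at most four of them.

If $\gamma^2\ne1$, then $F'\le4$, and \eqref{eq:square} gives $\alpha_p\ge m_1$. Otherwise $\gamma$ is an involution with $F\le4$ and $F\equiv\ell\pmod2$. For $F=0,1,2,3$, direct substitution gives
\[\tfrac14\bigl(\ell(\ell-2)-F(F-2)\bigr)+\tfrac12\eps F(\ell-F)=m_1.\]
For $F=4$ we have $\ind_2(\gamma)=m_1-2$. In this case the four fixed points, say $1,2,3,4$, fill a coset of the $2$-torsion. So $f_{12}$ and $f_{34}$ have the same reduction, and \eqref{eq:local} with $\nu=2$ gives $\alpha_p\ge m_1$.
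\end{proof}

The next lemma shows that the $f_z$ cluster at the points where $\eta_p>0$.

\begin{lem}\label{lem:cluster}
There is an absolute constant $c_0>0$ such that $\alpha_p\ge c_0\ell^4\eta_p$ for all $p$, if $\ell$ is large.
\end{lem}
\begin{proof}
We use the canonical Ramsey theorem \cite{ER}. It provides $N$ such that, for any values $t_{ij}$ on the pairs $i<j$ in $\{1,\dots,N\}$, there are $8$ indices on which $t_{ij}$ is constant, or injective, or an injective function of $i$ alone or of $j$ alone.

Consider the symmetric complex polynomials $\Phi(x_1,x_2,x_3)$, of degree at most $2$ in each variable, in which the coefficient of $x_3^2$ is a constant multiple $\lambda(\Phi)(x_1-x_2)^2$. They form a vector space $\mathcal V$, which we view as a space of forms of tridegree $(2,2,2)$. Let $V\subset\mP(\mathcal V)\times(\mP^1)^{\binom N2}$ be defined by $\Phi(t_{ij},t_{ir},t_{jr})=0$ for all triples.

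\emph{Claim: at a point of $V$ with $\lambda=0$, two disjoint pairs have the same value.} At such a point $\Phi$ has degree at most $1$ in each variable. Restrict to $8$ indices as above. It suffices to exclude the nonconstant patterns.

Suppose $t_{ij}=t_i$ for $i<j$, with $t_1,\dots,t_7$ distinct; the case of $j$ is the same. Then $\Phi(t_i,t_i,t_j)=0$ for $i<j\le7$, and at least six of the $t_i$ are finite. So $\Phi(t,t,x_3)$ vanishes identically in $x_3$ for four values of $t$, and hence for all $t$. By symmetry $(x_1-x_2)(x_1-x_3)$ divides $\Phi$, which is impossible.

Suppose instead that the $t_{ij}$ are distinct. At most one is infinite, and at most one finite value makes $\Phi(t_{ij},\cdot,\cdot)$ vanish identically. Discard two indices to remove these, and call the remaining ones $1,\dots,6$. The $(1,1)$-curve $\Phi(t_{ij},\cdot,\cdot)=0$ contains the four points $(t_{ir},t_{jr})$, whose coordinates are all distinct. So it is the graph of some $\sigma_{ij}\ne1$ in $\PGL_2(\mC)$, and $\sigma_{ij}$ is an involution because $\Phi$ is symmetric. Evaluating at the three points $t_{ir}$ with $r\ne1,i,j$ gives $\sigma_{1j}\sigma_{1i}=\sigma_{ij}$. Hence $\sigma_{12},\dots,\sigma_{16}$ are five distinct commuting involutions. This is impossible in $\PGL_2(\mC)$, and the claim follows.

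Let $\Pi$ be the product of the determinants of $(t_z,t_{z'})$ over disjoint pairs $z,z'$. By the Nullstellensatz there is an absolute constant $C$ such that $\Pi^C$ is a multiple of $\lambda$ on each standard affine chart of $V$. Now scale $\Phi_{Q_p}$ to be primitive at $p$. By the list of its coefficients, we then have $v_p(\lambda)\ge\eta_p$. For any $N$ indices, this polynomial and the $f_{ij}$ give a point of $V$ over the valuation ring of $v_p$. Therefore $C\sum(f_z|f_{z'})_p\ge\eta_p$, where the sum is over disjoint pairs within these $N$ indices. Averaging over all sets of $N$ indices proves the lemma.
\end{proof}

Finally, we show that the bad points absorb the term $\binom\ell2h(e_0)$ in \eqref{eq:totals}, up to an error linear in $\ell$.

\begin{lem}\label{lem:hodge}
We have $\sum_{p\ \mathrm{good}}\beta_p\le d+4\ell\eta$.
\end{lem}
\begin{proof}
Choose $c\in\mP^1(\mC)$ different from the $e_i$, and from the reductions of all $e_i$ and $f_z$ at bad points. Choose $T\in E(\Kb)$ with $\wp(T)=c$.

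\emph{Case 1: $Q$ has a multiple root.} Say it corresponds to $e_1\in\mP^1(K)$. Let $\nu$ be the M\"obius transformation taking $e_0,e_1,c$ to $0,1,\infty$. Fix a bad point $p$ and put $r=(e_0|e_1)_p$. By the choice of $c$,
\[v_p(\nu(f_z))=(f_z|e_0)_p-r\ge-r.\]
Identify $E$ over $\Kb$ with $\mathbb G_m$ or $\mathbb G_a$, and let $a$ correspond to $T$. In the first case we may assume $v_p(a)\ge0$, by replacing $T$ with $-T$. Define $\kappa(t)=(1-a)/(1-at)$ on $\mathbb G_m$ and $\kappa(t)=a/(a+t)$ on $\mathbb G_a$, and put $\kappa_{ij}=\kappa(P_i-P_j)$.

Comparing zeros, poles and values at the origin gives $\kappa_{ij}\kappa_{ji}=1-\nu(f_{ij})$. Moreover $\kappa_{ij}+\kappa_{ji}$ equals $1-a+(1+a)\kappa_{ij}\kappa_{ji}$ in the first case and $2\kappa_{ij}\kappa_{ji}$ in the second. The sum and the product both have valuation at least $-r$, so $v_p(\kappa_{ij})\ge-r$.

Up to scaling its columns, $(\kappa_{ij})$ is a Cauchy matrix, and its diagonal entries are $1$. By Cauchy's formula its determinant is the product of its principal $2\times2$ minors, which is $\prod_z\nu(f_z)$. Taking valuations gives $\beta_p-\binom\ell2r\ge-\ell r$. The sum of $r$ over the bad points is $h(e_0)+h(e_1)\ge h(e_0)$. So \eqref{eq:totals} yields $\sum_{\mathrm{good}}\beta_p\le d+\ell h(e_0)\le d+\ell\eta$.

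\emph{Case 2: $E$ is an elliptic curve.} We use standard facts on elliptic surfaces; see \cite[Chapters III--IV]{Silverman}. Take a Galois covering $W\to X_0$ over which $T$, the $P_i$, the $e_i$ and the Legendre models of $E$ are defined, and over which $E$ is semistable. We work on the minimal elliptic surface over $W$, where translations by sections are automorphisms. We divide all intersection numbers, and all valuations at points $w\in W$, by $\deg(W/X_0)$.

Every section has self-intersection $-h(j(E))/12$. The cross-ratio of the $e_i$ has height at most $\eta$, so $h(j(E))\le6\eta$. The divisors $Z=\sum_i(P_i)$ and $Z'=\sum_i(P_i+T)$ have the same self-intersection and the same degree on fibers. By the Hodge index theorem $(Z-Z')^2\le0$, that is, $Z^2\le Z\cdot Z'$. In terms of local intersection numbers this says
\begin{equation}\label{eq:hodge}
\sum_w(I_w-J_w)\le\frac{\ell\eta}2,\quad\text{where }I_w=\sum_{i\ne j}(P_i\cdot P_j)_w,\ \ J_w=\sum_{i,j}\bigl(P_i\cdot(P_j+T)\bigr)_w.
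\end{equation}

Near a fiber above a good point, $\wp$ is a double covering of $\mP^1\times W$ branched along four disjoint sections. So there $(\wp(P)|e_0)_w=2(P\cdot0)_w$ and $(\wp(P)|c)_w=(P\cdot T)_w+(P\cdot(-T))_w$. Hence
\[I_w=\sum_z(f_z|e_0)_w,\qquad J_w=\sum_z(f_z|c)_w+\frac\ell2(e_0|c)_w.\]
Over the good points, the $I_w$ therefore add up to $\sum_{\mathrm{good}}\beta_p$. By \eqref{eq:product}, the $J_w$ add up to at most $d+\ell\eta/2$.

Now let $w$ lie above a bad point, and put $\Delta_w=\sum_{0\le i<j\le3}(e_i|e_j)_w$. Let $\nu$ take $e_0,e_1,e_2$ to $\infty,0,1$, with the $e_i$ numbered so that $\nu(e_3)$ is integral at $w$. It is given by an integral matrix whose determinant has valuation at most $\Delta_w$. So $\nu$ increases $(\,\cdot\,|\,\cdot\,)_w$ by at most $\Delta_w$. The corresponding Legendre model is minimal at $w$, so $\nu\circ\wp$ is a morphism near the fiber. For $P=P_i-P_j$, including the case $i=j$, we have $(\wp(P)|c)_w=0$. Therefore
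\[\bigl(P_i\cdot(P_j+T)\bigr)_w=(P\cdot T)_w\le\bigl(\nu(\wp(P))\,\big|\,\nu(c)\bigr)_w\le\Delta_w.\]

For each $r\ge1$, agreement modulo $\mathfrak m_w^r$ is a translation-invariant equivalence relation on sections. By the Cauchy--Schwarz inequality, the number of $(i,j)$ with $P_i\equiv P_j+T$ is at most the number with $P_i\equiv P_j$. The latter number includes the $\ell$ terms with $i=j$. Summing over $r$ up to the largest order of contact occurring in $J_w$ gives $J_w\le I_w+\ell\Delta_w$. Finally, $\sum_w\Delta_w\le3\eta$. Substituting these estimates into \eqref{eq:hodge} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
By \eqref{eq:totals}, $\sum_p(\alpha_p+\eps\alpha'_p)=(m_0+4m_1)d$. By Lemma \ref{lem:cluster}, the bad points account for at least $c_0\ell^4\eta$ of this sum. There are at least $b-6\eta$ good branch points. Summing Lemma \ref{lem:good} over them and applying Lemma \ref{lem:hodge}, we get
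\[m_1(b-6\eta)\le(m_0+4m_1)d-c_0\ell^4\eta+(m_1-m_0)(d+4\ell\eta).\]
Since $m_1\le\ell^2$, this gives
\[b\le5d+(6+4\ell-c_0\ell^2)\,\eta.\]
For large $\ell$ the right side is at most $5d$, contradicting $d<b/5$.
\end{proof}

\section{Preservation of Galois groups}\label{sec:galois}

It remains to treat subgroups of large index. Here a crude count is enough.

\begin{prop}\label{prop:large}
Suppose we are in Setup \ref{setup} with $\ell\ge80$, and $H\le G$ has index $n\ge\ell^{69}$. If $\tilde X/H\to X_0$ carries a family of degree $d$, then $b<5d$.
\end{prop}
\begin{proof}
A branch cycle with at most $n/10$ fixed points on $G/H$ has index at least $9n/20$ there. By Lemma \ref{lem:ST}(1), at most $40d/9$ branch points are of this kind. We show that there are at most $d/2$ others.

Let $\cT$ be the set of even permutations that move at most $17$ points, so that $|\cT|\le\ell^{17}$. For $\gamma\ne1$, the conjugates $\gamma^\pi=\pi^{-1}\gamma\pi$ with $\pi\in\cT$ generate a group containing $A_\ell$. To see this, choose a $3$-cycle $\tau$ that does not commute with $\gamma$. Then $\sigma=\gamma^{-1}\gamma^\tau\ne1$ moves at most $6$ points. Every conjugate of $\sigma$ has the form $\sigma^\pi=(\gamma^\pi)^{-1}\gamma^{\tau\pi}$, with $\pi$ even and moving at most $14$ points. These conjugates generate $A_\ell$.

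By Lemma \ref{lem:ST}(2), there is a generator $f$ of $\mC(\tilde X/H)$ over $K$ with $h(f)\le2d/n$. Let $\mathcal R$ be the $G$-stable set of pairs $(z,z')$ of distinct elements of $G/H$ with $z'\in\cT\cT z$. By \eqref{eq:product},
\[\sum_p\sum_{(z,z')\in\mathcal R}(f_z|f_{z'})_p\le4d\,|\cT|^2.\]

Suppose $\gamma=\gamma_p\ne1$ has more than $n/10$ fixed points $\omega\in G/H$. No point stabilizer contains $A_\ell$. So for each such $\omega$ there is $\pi\in\cT$ such that $\gamma$ moves $z=\pi\omega$. This produces at least $n/(10|\cT|)$ distinct points $z$. The $\gamma$-orbit of $z$ lies in $\cT\omega$. Hence $(z,\gamma z)\in\mathcal R$ and $(f_z|f_{\gamma z})_p\ge1/|\cT|$. So $p$ contributes at least $n/(10|\cT|^2)$ to the sum above. The number of such $p$ is therefore at most $40d|\cT|^4/n\le40d/\ell\le d/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The subgroups of $S_\ell$ that contain a point stabilizer of $A_\ell$ are $A_{\ell-1}$, $S_{\ell-1}$, $A_\ell$ and $S_\ell$. For $P$ of degree $d$, the group $G_P$ has a fixed point exactly when $P\in\phi(|X|_d)$. So if the theorem fails, there are $d<b/5$ and a subgroup $H\le G$, containing no point stabilizer of $A_\ell$, such that $G_P$ is conjugate to $H$ for infinitely many points $P$ of degree $d$.

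We use the elementary description of subgroups of small index \cite[Theorem 5.2B]{DM}. For large $\ell$, a subgroup of $S_\ell$ of index less than $\binom\ell{70}$ preserves a set of some size $m<70$ and contains the pointwise stabilizer of that set in $A_\ell$. Thus, for large $\ell$, either $[G:H]\ge\ell^{69}$ or $H$ preserves an $m$-set with $2\le m<70$.

In the first case, Lemma \ref{lem:faltings} and Proposition \ref{prop:large} give $b<5d$. In the second, $X_m\to X_0$ carries a family of degree $d$ by Lemma \ref{lem:faltings}. If $m\ge3$, then $b\le(4+o(1))d$ by Lemma \ref{lem:lightheavy}. If $m=2$, then $b\le5d$ by Theorem \ref{thm:pairs}. Once $\ell$ exceeds an absolute constant, each case contradicts $d<b/5$.
\end{proof}

\begin{thebibliography}{DM96}
\bibitem[AH91]{AH} D. Abramovich and J. Harris, \emph{Abelian varieties and curves in $W_d(C)$}, Compositio Math. \textbf{78} (1991), 227--238.
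\bibitem[BB18]{BB} M. Bays and E. Breuillard, \emph{Projective geometries arising from Elekes--Szab\'o problems}, arXiv:1806.03422.
\bibitem[DM96]{DM} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer, 1996.
\bibitem[ER50]{ER} P. Erd\H os and R. Rado, \emph{A combinatorial theorem}, J. London Math. Soc. \textbf{25} (1950), 249--255.
\bibitem[Fal94]{Faltings} G. Faltings, \emph{The general case of S. Lang's conjecture}, Barsotti Symposium in Algebraic Geometry, Academic Press, 1994, 175--182.
\bibitem[Fre94]{Frey} G. Frey, \emph{Curves with infinitely many points of fixed degree}, Israel J. Math. \textbf{85} (1994), 79--83.
\bibitem[GS07]{GS} R. M. Guralnick and J. Shareshian, \emph{Symmetric and alternating groups as monodromy groups of Riemann surfaces I}, Mem. Amer. Math. Soc. \textbf{189} (2007), no. 886.
\bibitem[KN26]{KN} B. Kadets and D. Neftin, \emph{Hilbert irreducibility for algebraic points}, arXiv:2606.10584.
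\bibitem[LN59]{LN} S. Lang and A. N\'eron, \emph{Rational points of abelian varieties over function fields}, Amer. J. Math. \textbf{81} (1959), 95--118.
\bibitem[MN22]{MN} T. Monderer and D. Neftin, \emph{Symmetric Galois groups under specialization}, Israel J. Math. \textbf{248} (2022), 201--227.
\bibitem[NZ24]{NZ} D. Neftin and M. E. Zieve, \emph{Monodromy groups of indecomposable coverings of bounded genus}, arXiv:2403.17167.
\bibitem[Sem04]{Semaev} I. Semaev, \emph{Summation polynomials and the discrete logarithm problem on elliptic curves}, Cryptology ePrint Archive, 2004/031.
\bibitem[Ser88]{Serre} J.-P. Serre, \emph{Algebraic groups and class fields}, Graduate Texts in Mathematics 117, Springer, 1988.
\bibitem[Sil94]{Silverman} J. H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Mathematics 151, Springer, 1994.
\bibitem[ST01]{ST} X. Song and T. Tucker, \emph{Arithmetic discriminants and morphisms of curves}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1921--1936.
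\bibitem[Voj92]{Vojta} P. Vojta, \emph{A generalization of theorems of Faltings and Thue--Siegel--Roth--Wirsing}, J. Amer. Math. Soc. \textbf{5} (1992), 763--804.
\end{thebibliography}
\end{document}
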